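\documentclass[aip,jmp]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Wr}{\mathsf W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The geometric Iwatsuka effect in quantum layers of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a charged particle in a translationally invariant Dirichlet layer exposed to a homogeneous magnetic field. We prove that a non-planar layer with one flat end, not parallel to the field, has purely absolutely continuous spectrum for every admissible width and every field strength. Apart from the usual geometric assumptions, the only hypothesis concerns the place where the layer starts to bend. There the curvature should keep its sign, or be of a Gevrey class, or, if the end is perpendicular to the field, be merely smooth.
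\end{abstract}

\maketitle

\section{Introduction}

A homogeneous magnetic field bends the motion across it into bounded orbits, and an infinitely extended perturbation is usually needed to restore transport. In the model of Iwatsuka \cite{Iw} the perturbation is a translationally invariant variation of the field, and transport is expressed by absolute continuity of the spectrum. Further sufficient conditions for this model and its electric analogue are given in Refs.~\onlinecite{MP,EK,Tu,ES,Ma}.

Exner, Kalvoda and Tu\v sek \cite{EKT} found that geometry alone can have the same effect. They considered a hard-wall layer of width $2a$, obtained by shifting a strip around a curve $\Gamma(t)=(x(t),z(t))$ in the $y$ direction, in the field $(0,0,B_0)$. A planar layer not parallel to the field has pure point spectrum. They proved that the spectrum is purely absolutely continuous if the layer is folded to one side. They proved the same for a layer with two flat ends making different angles with the field, provided the width is below a threshold. This threshold is proportional to $B_0^{-1/2}$ and tends to zero as the angles approach each other. For other shapes, including local deformations of a perpendicular layer, their result concerns sufficiently thin layers and a bounded range of energies. We know of no later published improvement. The related Ref.~\onlinecite{Ex} treats two layers coupled through a window, where flat bands can survive.

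Our aim is to remove the restrictions on the width, the angles and the energy. We say that a non-planar layer has a \emph{flat end} if the curvature $\kappa$ of $\Gamma$ vanishes on a half-line. We parametrize $\Gamma$ so that $(-\infty,0)$ is a maximal such half-line, and call $t=0$ the \emph{junction}.

\begin{theorem}\label{main}
Let $H$ be the magnetic Dirichlet Laplacian, with any $B_0\ne0$, in a non-planar layer which satisfies the geometric assumptions \eqref{ass} below and has a flat end. The spectrum of $H$ is purely absolutely continuous under any one of the following conditions:
\begin{enumerate}[(i)]
\item $\kappa$ does not change sign in some interval $(0,\delta)$;
\item $\kappa$ belongs to a Gevrey class, of any order, near the junction;
\item $\kappa$ is $C^\infty$ near the junction and the flat end is perpendicular to the field.
\end{enumerate}
Moreover, if $\kappa$ is $C^\infty$ near the junction and the end is inclined, then $H$ has no singular continuous spectrum, and any eigenvalue of $H$ is a multiple eigenvalue of the fiber operator $H_0[0]$ of the corresponding planar layer.
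\end{theorem}

Let us comment on the scope. The second end need not be flat, even asymptotically, and $x(t)$ need not be monotone. If both ends are flat, their angles may coincide and either junction may be used. Condition (i) requires only bounded curvature and holds for every piecewise analytic profile. Conditions (ii) and (iii) allow infinitely many sign changes. We do not settle the case in which $\kappa$ changes sign arbitrarily close to the junction and lacks the stated regularity. Nor do we treat layers without an exactly flat end, some of which are covered by Ref.~\onlinecite{EKT}.

The proof shows that a flat band forces a determinant of reflection coefficients to be exponentially small, also for complex momenta. The shape of the layer near the junction then gives a subexponential lower bound along a sequence of momenta. Most of the work is caused by possible degeneracies of the levels of the planar layer. Complex momenta were introduced into problems of this kind by Thomas \cite{Th}. Sign conditions at the edge of a perturbation, like (i), were used for the planar Iwatsuka model in Refs.~\onlinecite{EK,Ma}. The theorem is proved in Sec.~\ref{s:proof}, using the estimates of Sec.~\ref{s:junction} and a proposition on planar layers proved in Sec.~\ref{s:flat}.

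\section{Preliminaries}

The letters $C,c$ denote positive constants which may change from line to line. We use two standard forms of the Phragm\'en--Lindel\"of principle \cite{Le}.
\begin{itemize}
\item[(P1)] A polynomially bounded holomorphic function in a sector of opening greater than $\pi/2$, which is $O(e^{-c|\xi|^2})$ on an interior ray, vanishes identically.
\item[(P2)] A function of exponential type in $\Re\xi\ge\tau_0$, bounded on the real half-line and on the boundary line, is bounded by its supremum on the boundary line.
\end{itemize}

\subsection{Geometry of the layer}

Let $\Gamma$ be a $C^{1,1}$ curve parametrized by arc length, with unit normal $n$, and let $I=(-a,a)$. As in Ref.~\onlinecite{EKT} we assume that
\begin{equation}\label{ass}
a\|\kappa\|_\infty<1,\quad (t,v)\mapsto\Gamma(t)+vn(t)\text{ is injective on }\R\times I,\quad \lim_{|t|\to\infty}|x(t)|=\infty .
\end{equation}
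The image of this map is a strip $\omega$, the cross-section of the layer.

After scaling, translation and reflections, $B_0=1$ and the flat end is $\{s<0,\ v\in I\}$ in Cartesian coordinates $(s,v)$ for which
\[
x=\alpha s+\beta v,\qquad 0<\alpha\le1,\quad\beta=\sqrt{1-\alpha^2}.
\]
The perpendicular case is $\beta=0$. Fix a small $\delta\le1/20$. The initial part of $\Gamma$ is a graph $v=f(s)$, and the initial part of $\omega$ lies between the walls $v=\pm a+f_\pm(s)$, $s\le\delta$. These functions vanish for $s\le0$, and $f$ does not vanish identically on any interval $(0,s)$.

The point $(t,f(t))$ corresponds to the wall point with $s=t\mp af'(t)(1+f'(t)^2)^{-1/2}$, at which $f_\pm(s)=f(t)+O(f'(t)^2)$ and $f_\pm'(s)=f'(t)$. Since $a\|f''\|_\infty<1$ near the junction, $s$ is comparable to $t$, and $f'$ is comparable to $f'(t)$ between these points. Hence
\begin{equation}\label{walls}
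f_\pm=f+O(f'^2),\qquad f_\pm'=O(|f'|).
\end{equation}
Under (i), the functions $f,f_\pm$ have a common fixed sign, their moduli are convex, and for small $s>0$
\begin{equation}\label{convex}
c|f(cs)|\le|f_\pm(s)|\le C|f(Cs)|.
\end{equation}

\subsection{The fiber operators}

The Fourier transform in $y$ turns $H$ into the direct integral of the Dirichlet operators
\[
H[\xi]=-\Delta+(x+\xi)^2\quad\text{in }L^2(\omega),\qquad\xi\in\R .
\]
They form an analytic family of type (B), and their resolvents are compact because $|x|\to\infty$ in $\omega$. Therefore $H$ has no singular continuous spectrum, and an eigenvalue of $H$ is an eigenvalue of every $H[\xi]$; see Refs.~\onlinecite{FS,RS} and Sec.~III of Ref.~\onlinecite{EKT}. We write $H_0[\xi]$ for the same operator on $\R\times I$. These operators are translates of $H_0[0]$.

If $x\to-\infty$ at both ends, then $\inf\sigma(H[\xi])\to\infty$ as $\xi\to-\infty$ and there is nothing more to prove. This is the folded layer of Ref.~\onlinecite{EKT}. So let $x(t)\to+\infty$ as $t\to+\infty$. \emph{From now on we suppose that $\lambda$ is an eigenvalue of $H[\xi]$ for all real $\xi$, and seek a contradiction.}

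\subsection{The reflection form}

For $L\ge1$ let $\omega_L$ be the part of $\omega$ with $t>-L$, and let $S_L=(-L,\infty)\times I$. On either domain we consider functions vanishing on the walls, with finite norm
\[
\|u\|_\xi^2=\|\nabla u\|^2+\|xu\|^2+|\xi|^2\|u\|^2 .
\]
Put $P=(x+\xi)^2-\lambda$, and let $q$ and $q^0$ be the \emph{bilinear} forms $\int(\nabla u\cdot\nabla w+Puw)$ on $\omega_L$ and $S_L$. Write $\xi=\tau+i\eta$. We have $\Re(\bar\xi P)=|\xi|^2(\tau+2x)+\tau(x^2-\lambda)$, and $x$ is bounded below. Thus both forms satisfy
\begin{equation}\label{coer}
\Re\big(\bar\xi\,q(u,\bar u)\big)\ge\tfrac12\tau\|u\|_\xi^2,\qquad\tau\ge\tau_0(L).
\end{equation}
In this half-plane the equation $(-\Delta+P)u=0$ is therefore uniquely solvable on either domain for given data at $s=-L$, and the solution is holomorphic in $\xi$.

A solution $U$ on $S_L$ will be called a \emph{wave}. Let $u_U$ be the solution on $\omega_L$ with the same data. We define the symmetric form
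\begin{equation}\label{R}
R_\xi(U,U')=q(u_U,u_{U'})-q^0(U,U')=\int_I\big(u_U\,\partial_sU'-U'\,\partial_su_U\big)\big|_{s=-L}\,\dd v .
\end{equation}
The next lemma is Hadamard's variational formula with a remainder. Fix a Gevrey function $\chi_1$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and put $Q=(0,\delta)\times I$.

\begin{lemma}\label{l:had}
Let $|\xi|^{-1}\le\delta'\le\delta$ and $\chi(s)=\chi_1(s/\delta')$. Let $\phi$ be Lipschitz on $(-\infty,\delta']\times I$ and zero for $s\le0$, with $\phi(s,\pm a)=f_\pm(s)$ and $|\nabla\phi|\le\frac12$. Put
\[
\NN(U)^2=\int_{(0,\delta')\times I}\big(\phi^2+|\nabla\phi|^2+1_{s>\delta'/2}\big)\big(|\nabla U|^2+|\xi U|^2\big).
\]
Then
\begin{equation}\label{had}
R_\xi(U,U')=\int\chi^2\big(f_-U_vU'_v|_{v=-a}-f_+U_vU'_v|_{v=a}\big)\dd s+O\Big(\frac{|\xi|}\tau\NN(U)\NN(U')\Big).
\end{equation}
Furthermore,
\begin{equation}\label{crude}
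|R_\xi(U,U')|\le C|\xi|^3\|U\|_{H^1(Q)}\|U'\|_{H^1(Q)},\qquad
\|u_U-U\|_{H^1((-L,0)\times I)}\le C|\xi|^2\|U\|_{H^1(Q)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $T(s,v)=(s,v+\phi)$ and $\tilde U=(\chi U)\circ T^{-1}$, extended by zero. The pull-back of $q$ by $T$ is $q^0+\mathcal V$. The part of $\mathcal V(u,w)$ linear in $\phi$ is
\[
\mathcal V_\phi(u,w)=\int\phi_v(u_sw_s-u_vw_v+Puw)-\phi_s(u_sw_v+u_vw_s)+\phi P_vuw ,
\]
and the rest is bounded by $C\int(\phi^2+|\nabla\phi|^2)(|\nabla u||\nabla w|+|\xi|^2|uw|)$.

For $w$ with zero data we have $q^0(\chi U,w)=\int\chi'(Uw_s-U_sw)$. Hence $|q(\tilde U,w)|\le C\NN(U)\|w\|_\xi$ for such $w$ on $\omega_L$. By \eqref{coer}, $\|u_U-\tilde U\|_\xi\le C|\xi|\tau^{-1}\NN(U)$. So $q(u_U,u_{U'})=q(u_U,\tilde U')$ equals $q(\tilde U,\tilde U')$ up to the error in \eqref{had}. Likewise $q^0(U,U')$ may be replaced by $q^0(\chi U,\chi U')$.

Up to the same error, $R_\xi(U,U')$ thus equals $\mathcal V(\chi U,\chi U')$, and hence $\mathcal V_{\chi^2\phi}(U,U')$. Integrate by parts in the latter. The interior terms cancel by the equation, and the boundary term is the integral in \eqref{had}. Taking $\delta'=\delta$ and $\phi$ affine in $v$, the same estimates give \eqref{crude}.
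\end{proof}

\section{The reflection form near the junction}\label{s:junction}

We evaluate $R_\xi$ along suitable sequences of momenta. The index $n$ of the sequence is mostly omitted, and we pass to subsequences freely. Waves are written as $U=e^{-\xi s-\alpha s^2/2}W$, so that
\begin{equation}\label{Weq}
W_{ss}+W_{vv}=2(\xi+\alpha s)(W_s+\beta vW)+(\beta^2v^2+\alpha-\lambda)W .
\end{equation}

\subsection{Contact of finite order}\label{ss:finite}

Suppose that $|f(s)|s^{-p}$ is unbounded near zero for some $p$. Among our hypotheses, this can occur only under (i). Maximizing this quotient over intervals $[\varepsilon,\delta]$, we find $\tau=\tau_n\to\infty$ such that $M=|f(1/\tau)|$ satisfies
\[
\tau^{-p}\le M\le C\tau^{-2},\qquad|f(s)|\le M(1+\tau s)^p .
\]
By \eqref{convex} and convexity, the functions $M^{-1}f_\pm(s/\tau)$ and their derivatives are $O((1+s)^p)$. Along a subsequence they converge to nonzero functions $F_\pm$ of a common fixed sign.

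\begin{lemma}\label{l:finite}
Let $U,U'$ be sequences of waves with $\xi=\tau_n$. Suppose that $|\partial_s^i\partial_v^jW|\le C_{ij}\tau^{C_0+j/3}$ on $Q$ for all $i,j$, and let $K\ge2C_0+2$. Suppose that the Taylor polynomials $P^\pm$ of degree $K$ of $s\mapsto W_v(s/\tau,\pm a)$ at zero have bounded coefficients. Assume the same for $U'$. Then
\[
\frac\tau MR_\tau(U,U')=\int_0^\infty\big(F_-P^-P'^--F_+P^+P'^+\big)e^{-2s}\dd s+o(1).
\]
\end{lemma}

\begin{proof}
Put $\tilde W(s,r)=\tau W(s/\tau,\pm(a-r/\tau))$. Its derivatives of order $k$ are $O(\tau^{1+C_0-2k/3})$, which is $o(1)$ for $k>K$. Its Cauchy data on $r=0$ have bounded derivatives at the origin. The rescaled equation \eqref{Weq} expresses $\tilde W_{rr}$ through $\tilde W_{ss},\tilde W_s,\tilde W$, with polynomial factors whose coefficients are bounded. So all derivatives of order at most $K$ are bounded at the origin. Taylor's formula gives $|\tilde W|+|\nabla\tilde W|\le C(1+s)^{K+1}$ for $0\le r\le1$.

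Apply Lemma~\ref{l:had} with $\delta'=\tau^{-3/4}$ and $\phi=\sum_\pm f_\pm(s)\chi_1(\tau(a\mp v))$. The gradient of $\phi$ is $O(\tau^{-1/2})$, and it is also $O(\tau M(1+\tau s)^p)$. Therefore $\NN(U)^2\le CM^2+\tau^Ce^{-\tau^{1/4}}=o(M/\tau)$. Dominated convergence in \eqref{had} finishes the proof.
\end{proof}

\subsection{Slowly varying functions}

Let $N=N_n\to\infty$ and $l=\log N$. A sequence of entire functions $\gamma(h)$ is \emph{slow} if there is a $C$ such that, for every $K$, we have $\sup_{|h|\le Kl}|\gamma|\le N^C$ for large $n$. It is \emph{negligible} if these suprema are $O(N^{-\infty})$. By the three circles theorem, a slow sequence is negligible as soon as this holds for one $K$. Slow sequences are \emph{independent} if no sequence of their linear combinations with unit coefficient vectors has a negligible subsequence.

The following is a version of the lemma on the logarithmic derivative from Nevanlinna theory.

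\begin{lemma}\label{l:flag}
Let $\gamma_0,\dots,\gamma_m$ be slow and independent. Let $\Wr_j$ be the Wronskian of $\gamma_0,\dots,\gamma_{j-1}$, with $\Wr_0=1$. Along a subsequence, the following holds at $h=zl$ for almost every $z\in\mathbb C$ and large $n$. First, $N^{-C}\le|\Wr_j(h)|\le N^C$ for $j\le m+1$, with $C$ independent of $z$. Second, the function $\Psi_j(t)=\gamma_j(h+t)+\sum_{i<j}c_i\gamma_i(h+t)$ vanishing to order $j$ at $t=0$ satisfies
\[
\Psi_j(t)=\frac{\Wr_{j+1}(h)}{\Wr_j(h)}\,\frac{t^j}{j!}\,E_j(t),\qquad E_j(0)=1,\qquad|E_j(t)|\le e^{\varepsilon_n|t|}\quad(|t|\le K_nl),
\]
where $\varepsilon_n\to0$ and $K_n\to\infty$. In particular $E_j\to1$ locally uniformly.
\end{lemma}

\begin{proof}
We use the compactness theorem for subharmonic functions (Ref.~\onlinecite{Ho}, Theorems 3.2.12 and 3.2.13). A sequence of such functions which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $W^{1,1}_{\rm loc}$ to a subharmonic function. Apply it to $l^{-1}\log|\Wr_i(lz)|$. A finite limit is bounded above on $\mathbb C$, hence constant. So either $\Wr_i$ is negligible, or $l^{-1}\log|\Wr_i(lz)|$ tends to a constant almost everywhere and $(\Wr_i'/\Wr_i)(lz)\to0$ in $L^1_{\rm loc}$.

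Let $g=\sum|\Wr_i'/\Wr_i|$, summed over the Wronskians of the second kind, and let $K_n\to\infty$ slowly. By the Hardy--Littlewood maximal inequality, along a subsequence and for almost every $z$, the means of $g$ over discs centered at $h$ with radius at most $2K_nl$ tend to zero uniformly. Summing over dyadic annuli gives
\begin{equation}\label{rays}
\int_0^{2\pi}\!\!\int_0^rg(h+\rho e^{i\vartheta})\,\dd\rho\,\dd\vartheta\le o(1)\,r,\qquad r\le2K_nl .
\end{equation}

Suppose inductively that $\Wr_1,\dots,\Wr_j$ are of the second kind, and put $b_i=\Wr_{i+1}\Wr_{i-1}/\Wr_i^2$. On rays avoiding their zeros, the Frobenius--P\'olya factorization \cite{Po} gives
\[
\Psi_j(t)=\Wr_1(h+t)\int_0^tb_1(h+t_1)\int_0^{t_1}\cdots\int_0^{t_{j-1}}b_j(h+t_j)\,\dd t_j\cdots\dd t_1 .
\]
Replacing each Wronskian of the second kind by its value at $h$ changes the modulus of the integrand by a factor at most $\exp(C\int g)$, with the integral taken along the ray.

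If $\Wr_{j+1}$ is of the second kind, this gives $\log^+|E_j|\le C\int g$. Then \eqref{rays} and Poisson's inequality on the circle of radius $2|t|$ give the asserted bound. If $\Wr_{j+1}$ were negligible, the same argument would show that $\Psi_j$ is negligible, contrary to independence.
\end{proof}

\subsection{Contact of infinite order}\label{ss:infinite}

Suppose now that $f=O(s^\infty)$, and that (i) holds or $\kappa$ is smooth near the junction. With $\chi(s)=\chi_1(s/\delta)$ put
\[
\tilde f=\chi^2e^{-\alpha s^2}f,\qquad f^*(s)=\sup_{t\le s}|\tilde f(t)|\le1,\qquad M_\theta(\tau)=\sup_{s>0}f^*(s)^\theta e^{-2\tau s}.
\]
In the smooth case the Landau--Kolmogorov inequality on $(-\infty,s]$ gives $|\tilde f^{(k)}(s)|\le C_kf^*(s)^{3/4}$. Under (i), convexity gives $|f'(s)|\le\tau|f(s+1/\tau)|$. In both cases
\begin{equation}\label{quad}
f^2+f'^2+1_{s>\delta/2}\le C\tau^2f^*(s+1/\tau)^{3/2},\qquad0<s<\delta .
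\end{equation}

\begin{lemma}\label{l:tau}
There are $\tau=\tau_n\to\infty$ and $G=G_n$ such that, with $M=M_1(\tau)$,
\[
M_{3/2}(\tau)=M/G,\qquad M_{2/3}(\tau)\le MG,\qquad\log\tau=o(\log G),\qquad\log(G/M)=o(\tau).
\]
\end{lemma}

\begin{proof}
We have $M_\theta(\tau)=e^{-\tau\sigma(\tau/\theta)}$, where $\sigma(\tau)=\inf_s(2s-\tau^{-1}\log f^*(s))$. The function $\sigma$ decreases to zero since $f^*>0$, and $\tau\sigma(\tau)/\log\tau\to\infty$ since $f=O(s^\infty)$.

Put $t_j=(3/2)^j$ and $\epsilon_j=\sigma(t_{j-1})-\sigma(t_j)$. As $\sigma(t_j)=\sum_{i>j}\epsilon_i$, the numbers $t_j\epsilon_j/j$ are unbounded. Choose indices $j$ along which they tend to infinity, and replace each by an index maximizing $\epsilon_i$ over $i\ge j$. This preserves the divergence and ensures $\epsilon_{j+1}\le\epsilon_j$. Take $\tau=t_j$ and $G=\exp(t_j\epsilon_j)$.
\end{proof}

Introduce a functional and its Hankel determinants,
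\[
\LL_\xi(p)=M^{-1}\int\tilde f(s)p(s)e^{-2\xi s}\dd s,\qquad\Delta_j(\xi)=\det\big[\LL_\xi(s^{i+k})\big]_{0\le i,k<j},\qquad\Delta_0=1 .
\]

\begin{lemma}\label{l:point}
For each $m$ there are $\xi_n$ with $\Re\xi_n=\tau_n$, and $N=N_n\ge|\xi_n|$ with $\log N=o(\log G)$, such that $|\Delta_{m+1}(\xi_n)|\ge N^{-C}$. Under (i) or (ii) one can take $N\le\tau_n^C$.
\end{lemma}

\begin{proof}
Under (i) take $\xi_n=N=\tau$. Then $\LL_\tau$ has a density of one sign, whose modulus attains the value $1$ at a point tending to zero. Since $|f|$ increases, the modulus is at least $c$ on an interval of length $1/\tau$. Monotonicity of Gram determinants gives the claim.

In the smooth case, integration by parts on the line $\Re\xi=\tau$ gives
\begin{equation}\label{decay}
|\LL_\xi(s^k)|\le C_{kr}|\xi|^{-r}G\quad\text{for every }r .
\end{equation}
So there is $N\ge\tau$ with $\log N=o(\log G)$ such that $|\LL_\xi(s^k)|\le G^{-1}\eta^{-2}$ for $|\eta|\ge N$ and $k\le2m$. Under (ii) we have $|\LL_\xi(s^k)|\le CM^{-1}\exp(-c|\xi|^c)$, so a power of $\tau$ will do.

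Let $B_j=\sup_\eta|\Delta_j(\tau+i\eta)|\le C$. Fourier inversion gives $1\le C\int|\Delta_1|\dd\eta$, whence $B_1\ge c/N$. Suppose that $B_j\ge N^{-C}$. Then $\log|\Delta_j|+\eta^2/N^2$ attains its maximum over $[-N,N]$ at an interior point. There $|\Delta_j|\ge B_j/e$ and $|(\log\Delta_j)''|\ge2/N^2$. Jacobi's identity
\[
\Delta_j\Delta_j''-\Delta_j'^2=4\Delta_{j+1}\Delta_{j-1}
\]
now gives $B_{j+1}\ge cN^{-2}B_j^2$. Let $\xi_n$ be a point where $B_{m+1}$ is attained, and double $N$.
\end{proof}

Fix these sequences, and let $\xi=\xi_n+zl$ with $z$ fixed. The shift by $zl$ changes $e^{-2\xi s}$ by at most a power of $N$, whereas $G^{-1}=O(N^{-\infty})$. Use Lemma~\ref{l:had} with $\delta'=\delta$ and $\phi$ affine in $v$, together with \eqref{walls} and \eqref{quad}. We get
\begin{equation}\label{first}
M^{-1}R_\xi(U,U')=\LL_\xi\big(W_vW'_v|_{v=-a}-W_vW'_v|_{v=a}\big)+O(N^{-\infty}),
\end{equation}
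uniformly over waves for which the $C^1(\bar Q)$ norms of $W,W'$ are bounded by a fixed power of $N$.

For holomorphic functions $p_1,\dots,p_r$ on the unit disc put $\mathrm w(p)=\det[p_i^{(j-1)}(0)/(j-1)!]_{i,j=1}^r$.

\begin{lemma}\label{l:hankel}
Along a subsequence, for almost every $z$ and all $r\le m$, we have $|\Delta_r(\xi)|\ge N^{-C}$ with $C$ independent of $z$, and
\[
\det\big[\LL_\xi(p_iq_k)\big]_{i,k=1}^r=\Delta_r(\xi)\big(\mathrm w(p)\mathrm w(q)+o(1)\big),
\]
uniformly for $p_i,q_k$ in bounded sets of holomorphic functions on the unit disc.
\end{lemma}

\begin{proof}
The sequences $\gamma_i(h)=\LL_{\xi_n+h}(s^i)$, $0\le i\le m$, are slow. Indeed, the point where $M_1(\tau_n+\Re h)$ is attained tends to zero, so $M_1(\tau_n+\Re h)\le Me^{o(1)|h|}$. Their Wronskians are constant multiples of the $\Delta_j$, so they are independent by Lemma~\ref{l:point}.

Put $e_j=\Delta_{j+1}(\xi)/\Delta_j(\xi)$. Lemma~\ref{l:flag} provides monic polynomials $P_j$ of degree $j\le m$, orthogonal with respect to $\LL_\xi$, such that
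\[
\LL_\xi(P_je^{-2ts})=e_j\frac{(-2t)^j}{j!}E_j(t).
\]
Hence
\begin{equation}\label{mom}
\LL_\xi(P_js^k)/e_j\to\delta_{jk},\qquad|\LL_\xi(P_js^k)|\le C2^{-k}|e_j|\quad\text{for all }k .
\end{equation}
For $k\le K_nl$ the inequality is Cauchy's estimate on $|t|=k$. For larger $k$ it follows from the trivial bound $N^C\delta^k$.

Expanding $s^k$ in the $P_j$, we see from \eqref{mom} that $P_j\to s^j$. It follows that $e_j=\LL_\xi(P_{j-1}\,sP_j)=o(e_{j-1})$. The zeros of $P_r$ tend to zero, so division gives $p=\sum_{j<r}c_j(p)P_j+P_r\tilde p$, with $\tilde p$ bounded and $c_j(p)=p^{(j)}(0)/j!+o(1)$. By \eqref{mom},
\[
\LL_\xi(pq)=\sum_{j<r}e_jc_j(p)c_j(q)+O(e_r).
\]
Our matrix is thus a sum of $r$ matrices of rank one and a matrix of size $O(e_r)$. In the multilinear expansion of its determinant, the terms involving the last matrix are $o(e_0\cdots e_{r-1})=o(\Delta_r)$. The remaining terms add up to $\Delta_r\det[c_j(p_i)]\det[c_j(q_k)]$.
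\end{proof}

\section{Absolute continuity of the spectrum}\label{s:proof}

\subsection{End perpendicular to the field}

Let $\beta=0$ and $L=1$. For $k\ge1$ put
\[
Y_k(v)=a^{-1/2}\sin\frac{k\pi(v+a)}{2a},\qquad\nu_k=\frac12\Big(1+\frac{k^2\pi^2}{4a^2}-\lambda\Big),
\]
\[
\psi_k(w)=2^{\nu_k/2}D_{-\nu_k}(\sqrt2w)=e^{-w^2/2}\varphi_k(w),
\]
where $D_\mu$ is the parabolic cylinder function \cite{WW}. By \eqref{coer}, $\psi_k(\xi+s)\ne0$ for $s\ge-1$, and the waves
\[
U_k=\frac{\psi_k(\xi+s)}{\psi_k(\xi)}Y_k=e^{-\xi s-s^2/2}p_k(s)Y_k,\qquad p_k(s)=\frac{\varphi_k(\xi+s)}{\varphi_k(\xi)},
\]
have $H^1(Q)$ norms at most $(k|\xi|)^C$. So $R_{jk}=R_\xi(U_j,U_k)$ satisfies $|R_{jk}|\le(jk|\xi|)^{C_0}$. We write $R_J$ for the principal submatrix indexed by a finite set $J$.

Let $J_0$ be the finite set of $k$ with $\nu_k\in\{0,-1,\dots\}$. For $k\notin J_0$ define
\[
\epsilon_k(\xi)=\frac{e^{i\pi\nu_k}\,\Gamma(\nu_k)}{2^{\nu_k+1}\sqrt\pi}\,\varphi_k(\xi)^2 .
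\]
For $\Re w>0$ we have
\[
\varphi_k(w)=\frac1{\sqrt\pi}\int_\R e^{-y^2}(w+iy)^{-\nu_k}\dd y=\frac1{\Gamma(\nu_k)}\int_0^\infty t^{\nu_k-1}e^{-t^2/4-wt}\dd t ,
\]
the second formula requiring $\nu_k>0$. Since $|\log(1+iy/w)|\le|y|/\Re w$, the first formula gives $|w^{\nu_k}\varphi_k(w)-1|\le\frac12$ when $|\nu_k|\le2c_0\Re w$, with a small constant $c_0$. In particular, the $p_k$ with $\nu_k\le c_0\tau$ are uniformly bounded on the unit disc.

For $\nu_k\ge1$, the second formula and the duplication formula give $|\epsilon_k(0)|\le C$. The probability density proportional to $t^{\nu-1}e^{-t^2/4}$ gives mass at most $e^{-c\nu}$ to $t<\sqrt\nu$. Hence $|\varphi_k(\xi)|/\varphi_k(0)\le e^{-\tau\sqrt{\nu_k}}+e^{-c\nu_k}$. Altogether,
\begin{equation}\label{eps}
|\epsilon_k|\le C|\xi|^{-\nu_k}\quad(1\le\nu_k\le c_0\tau),\qquad|\epsilon_k|\le Ce^{-c(\tau+k)}\quad(\nu_k>c_0\tau).
\end{equation}
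For fixed $k,j$ the classical asymptotics give
\begin{equation}\label{asy}
\varphi_k^{(j)}(w)=(-1)^j(\nu_k)_j\,w^{-\nu_k-j}(1+o(1)),\qquad|w|\to\infty,\quad\Re w>0 .
\end{equation}
Consequently the functions
\[
\mathcal D_j(\xi)=\sum_{J\supset J_0,\ |J\setminus J_0|=j}\det R_J\prod_{k\in J\setminus J_0}\epsilon_k
\]
are holomorphic and polynomially bounded for $\tau\ge\tau_0$.

The first-order contributions of the two walls cancel between modes of equal parity, so $\mathcal D_0$ alone is of little use. The key point is that a flat band constrains all the $\mathcal D_j$.

\begin{proposition}\label{p:D}
For every $j\ge0$ we have $|\mathcal D_j(\xi)|\le C|\xi|^Ce^{-c\tau}$ for $\tau\ge\tau_0$.
\end{proposition}

\begin{proof}
For $k\notin J_0$, the diagonal of the Green function of $-\partial_w^2+w^2+2\nu_k-1$ on $\R$ is
\[
g_k(w)=\frac{\Gamma(\nu_k)}{2\sqrt\pi}D_{-\nu_k}(\sqrt2w)D_{-\nu_k}(-\sqrt2w).
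\]
The connection formula for $D_\mu$ \cite{WW} gives $g_k=g_k^++e^{-w^2}\epsilon_k(w)$, where
\[
g_k^+(w)=2^{-1/2}e^{i\pi(\nu_k-1)/2}D_{-\nu_k}(\sqrt2w)D_{\nu_k-1}(-i\sqrt2w)\sim\frac1{2w}
\]
in the sector $-\pi/5\le\arg w\le\pi/3$. The opening of this sector exceeds $\pi/2$.

The $g_k^+$ are bounded there for $|w|\ge1$, uniformly in $k$. Indeed, for $\nu_k\ge1$ Mehler's formula gives
\[
g_k(w)=\frac1{2\sqrt\pi}\int_0^1e^{-tw^2}(1-t)^{\nu_k-1}(1+t)^{-\nu_k}\frac{\dd t}{\sqrt t}.
\]
Replace $(0,1)$ by the ray $\arg t=-\pi/20$ if $\arg w\le0$, and by the ray $\arg t=-\pi/3$ if $\arg w\ge0$. This defines one holomorphic function in the sector. It is bounded by $C/|w|$, because $|1-t|\le|1+t|$ on the rays. On the real axis it differs from $g_k$, and hence from $g_k^+$, by $O(e^{-w^2/2})$. By (P1) it equals $g_k^+$.

Let $\Sigma$ be this sector shifted far to the right, and put $\rho_k=\psi_k(\xi)/\psi_k(\xi-1)$. In $\Sigma$ we have $\tau\ge|\xi|/2$, so \eqref{coer} is a uniform coercivity estimate. Applied in the $k$th mode with the Agmon weight $\exp(c(|\xi|+k)\min\{s+1,2\})$, it gives $|\rho_k|\le Ce^{-c(|\xi|+k)}$. The functions $y_k=\rho_k^2g_k^+(\xi-1)$ obey the same bound.

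Let $\xi$ be large and real, and let $u$ be an eigenfunction of $H[\xi]$ with eigenvalue $\lambda$. On the flat end its $k$th mode $u_k(s)$ is a multiple of $\psi_k(-\xi-s)$. On $\omega_1$ we have $u=u_U$, where $U=\sum c_kU_k$ and $c_k=\rho_ku_k(-1)$. By unique continuation $c\ne0$. Evaluating the Wronskian in \eqref{R}, we obtain
\[
(Rc)_k=0\quad(k\in J_0),\qquad c_k+Z_k(Rc)_k=0\quad(k\notin J_0),
\]
where $Z_k=\rho_k^2g_k(\xi-1)=y_k+e^{-\xi^2}\epsilon_k(\xi)$.

For any sequence $Z$ with $\|Z\|:=\sum k^{2C_0+1}|Z_k|<\infty$, this system is a trace class perturbation of the identity in the space with norm $\|(k^{C_0+1}c_k)\|_{\ell^2}$. Its Fredholm determinant is
\[
\mathfrak D(Z)=\sum_{J\supset J_0}\det R_J\prod_{k\in J\setminus J_0}Z_k .
\]
By Hadamard's inequality, $|\mathfrak D(Z)|\le|\xi|^C$ on the ball $\|Z\|\le|\xi|^{-C_0}$. Expand $\mathfrak D(y+t\epsilon)=\sum_jt^j\mathfrak D_j(\xi)$. The coefficients are holomorphic in $\Sigma$, and Cauchy's estimates give
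\[
|\mathfrak D_j|\le|\xi|^{C(j+1)},\qquad\mathfrak D_j-\mathcal D_j=O(e^{-c|\xi|}).
\]
The existence of $u$ implies $\sum_je^{-j\xi^2}\mathfrak D_j(\xi)=0$ for large real $\xi$. The first coefficient not vanishing identically would thus be $O(e^{-\xi^2/2})$ on the real axis, contrary to (P1). So all the $\mathfrak D_j$ vanish, and $\mathcal D_j=O(e^{-c\xi})$ on the real axis. Now apply (P2) to $\xi^{-C}e^{c\xi}\mathcal D_j$.
\end{proof}

Choose $m\ge1$ such that $J_*=\{1,\dots,2m\}$ contains $J_0$, and let $j=2m-|J_0|$. We show that $J_*$ dominates the sum $\mathcal D_j$.

Take $r$ distinct fixed indices $k$. The matrix $[(\nu_k)_i]_{0\le i<r}$ has a nonzero Vandermonde determinant. By \eqref{asy}, the corresponding $p_k$ therefore have $\mathrm w(p)\sim c\,\xi^{-r(r-1)/2}$ with $c\ne0$. Their span has a basis
\begin{equation}\label{basis}
\hat p_i(s)=s^i+O(|s|^r|\xi|^{i-r}),\qquad0\le i<r,\quad|s|\le1 ,
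\end{equation}
whose coefficients with respect to the $p_k$ are $O(|\xi|^i)$. Also $Y_k'(a)=(-1)^kY_k'(-a)$. Call $J$ \emph{balanced} if it has $m$ odd and $m$ even elements. Since $\nu_k$ increases strictly, the product of the $\epsilon_k$ for any fixed $J\ne J_*$ is of smaller order than that for $J_*$.

\emph{Finite order.} Let $J$ have $r$ odd and $r'$ even elements. In each parity use the waves whose $W_v(\cdot,-a)$ is $\tau^i\hat p_i$. Lemma~\ref{l:finite} gives
\[
|\det R_J|\le C_J(M/\tau)^{2m}\tau^{-2r(r-1)-2r'(r'-1)} .
\]
This bound is largest for balanced $J$, and it is then attained up to a constant. Indeed, the limits $(P^-,P^+)$ span all pairs of polynomials of degree less than $m$, and on these the limiting form is a direct sum of two definite forms. By \eqref{eps}, the sets containing an index greater than $K$ contribute $O(\tau^{C-\nu_K})$, with $C$ independent of $K$. Taking $K$ large, we get $|\mathcal D_j(\tau_n)|\ge\tau_n^{-C}$. This contradicts Proposition~\ref{p:D}.

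\emph{Infinite order.} Take $\xi=\xi_n+zl$ as in Lemma~\ref{l:hankel}. For $\nu_i,\nu_k\le c_0\Re\xi$, formula \eqref{first} reads
\[
M^{-1}R_{ik}=Y_i'(-a)Y_k'(-a)\big(1-(-1)^{i+k}\big)\LL_\xi(p_ip_k)+O(N^{-\infty}).
\]
For sets $J$ of such indices, $M^{-2m}\det R_J$ is $O(N^{-\infty})$ unless $J$ is balanced. By Lemma~\ref{l:hankel} it is always bounded by $C|\Delta_m|^2\prod_{k\in J}k^2$. For a fixed balanced $J$, the same lemma applied to the bases \eqref{basis} gives
\[
M^{-2m}\det R_J=\Delta_m^2\,\xi^{-2m(m-1)}(c_J+o(1)),\qquad c_J\ne0 .
\]
By \eqref{eps}, all sets containing an index greater than $K$ contribute
\[
O\big(M^{2m}|\Delta_m|^2|\xi|^{C-\nu_K}\big)+O(N^Ce^{-c\tau_n})
\]
to $\mathcal D_j$. Recall that $\log(N/M)=o(\tau_n)$. For large $K$ the set $J_*$ again dominates, and $|\mathcal D_j(\xi)|\ge M^{2m}N^{-C}=e^{-o(\tau_n)}$. This also contradicts Proposition~\ref{p:D}, and the theorem is proved for $\beta=0$.

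\subsection{Inclined end}

Let $\beta>0$. Let $\EE$ be the space of functions $W$ with $e^{-\alpha s^2/2}W\in\ker(H_0[0]-\lambda)$, and put $d=\dim\EE$ and $X=\partial_s+\beta v$. Separation of variables is replaced by the following result.

\begin{proposition}\label{p:flat}
Every $W\in\EE$ is entire in $s$. For complex $\zeta$ with $|\zeta|\ge r_0$ there are norms $W\mapsto\mu_W(\zeta)$ on $\EE$ such that, uniformly in $W$:
\begin{enumerate}[(a)]
\item $\log\big(\mu_W(\zeta')/\mu_W(\zeta)\big)\le C+C\min\big\{|\zeta-\zeta'|,\ |\Re\zeta|+|\Re\zeta'|+|\Im(\zeta-\zeta')|^{2/3}\big\}$;
\item $|X^k\partial_v^jW(\zeta,v)|\le C_{jk}|\zeta|^{(j-k)/3}\mu_W(\zeta)$;
\item $\sum_\pm\sum_{k\le K}|\zeta|^{(k-1)/3}|X^kW_v(\zeta,\pm a)|\ge c\,\mu_W(\zeta)$ for some $K$;
\item $X^kW_v(\zeta,a)=O(\zeta^{-\infty})\mu_W(\zeta)$ for each $k$, as $\zeta\to+\infty$ on the real axis.
\end{enumerate}
\end{proposition}

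To $W\in\EE$ we assign the wave $U^W=e^{-\xi s-\alpha s^2/2}W(\xi/\alpha+s,v)$. For real $\xi$ these functions make up $\ker(H_0[\xi]-\lambda)$.

Let $\xi$ be large and real, and let $L\ge10$. Let $u$ be an eigenfunction of $H[\xi]$ with eigenvalue $\lambda$, normalized in $H^1((-1,0)\times I)$. Cut it off smoothly between $s=-1$ and $s=0$, keeping the flat end. Decompose the result as $U^W+w$, with $w$ orthogonal to $\ker(H_0[\xi]-\lambda)$. Then $\|w\|\le C$, since the norm of the reduced resolvent does not depend on $\xi$.

On $(-2L,-1)\times I$ the function $w$ solves $(-\Delta+P)w=0$, with $P\sim\xi^2$. By Agmon's estimate and \eqref{coer}, the wave $U_0$ having the data of $w$ at $s=-L$ satisfies $\|U_0\|_\xi\le e^{-L\xi/2}$. On $\omega_L$ we have $u=u_{U^W+U_0}$. So \eqref{crude}, (a) and (b) give $|W|\ge e^{-C\xi}$ in any fixed norm on $\EE$, with $C$ independent of $L$. In particular $d\ge1$.

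For $W'\in\EE$, Green's formula on $s<-L$ and \eqref{R} show that $R_\xi(U^W+U_0,U^{W'})=0$. Hence
\[
|R_\xi(U^W,U^{W'})|\le e^{(C-L/2)\xi}|W||W'| .
\]
Given $A>0$, we can thus fix $L$ so that, for any basis of $\EE$,
\[
D(\xi):=\det\big[R_\xi(U^{W_i},U^{W_k})\big]=O(e^{-A\xi}),\qquad\xi\to+\infty .
\]

Let $\xi_n=\tau_n+i\eta_n$ be the sequence of Sec.~\ref{ss:finite}, or that of Lemma~\ref{l:point} with $m=d$. Put $\zeta_n=\xi_n/\alpha$. Choose a scalar product on $\EE$ whose norm is equivalent to $\mu_W(\zeta_n)$ uniformly in $n$, and let $(W_i)$ be an orthonormal basis. By \eqref{crude}, (a) and (b),
\[
|D(\xi)|\le C|\xi|^C\exp\big(C_1(\tau_n+\Re\xi+|\Im\xi-\eta_n|^{2/3})\big),
\]
where $C_1$ does not depend on $L$ or $n$. Apply (P2) to $D(\xi)\xi^{-C}\exp(A\xi-2C_1(\xi-i\eta_n)^{2/3})$. If $A$ is large enough, we obtain for large $n$
\begin{equation}\label{small}
|D(\xi)|\le e^{-\tau_n},\qquad|\xi-\xi_n|\le\tau_n/2 .
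\end{equation}

\emph{Finite order.} By (b) and (c), for large $K$ the Euclidean norm of the coefficients of $(P^-,P^+)$ is equivalent to $\mu_W(\zeta_n)$ up to powers of $\tau$ which do not depend on $K$. So Lemma~\ref{l:finite} applies to a basis orthonormal for this norm. By (d), the polynomials $P^+$ tend to zero. The limits of the $P^-$ are then linearly independent. They can be taken real, and the limiting matrix is definite. Thus $|D(\tau_n)|\ge\tau_n^{-C}$, contrary to \eqref{small}.

\emph{Infinite order.} Under (i) or (ii) we have $N^c\le|\xi_n|\le N$. Put
\[
\gamma_i^\pm(h)=e^{\pm\beta ah}\,\partial_vW_i(\zeta_n+h,\pm a).
\]
By (a) and (b), the $k$th derivative is $O(|\zeta_n|^{(1-k)/3}e^{C|h|})$ for $|h|\le Kl$. Taylor's formula of sufficiently high order shows that these sequences are slow.

Choose the orthonormal basis so that the $\gamma_i^-$ are orthogonal in $L^2(|h|\le l)$. After reordering and passing to a subsequence, $\gamma_1^-,\dots,\gamma_r^-$ are independent and $\gamma_{r+1}^-,\dots,\gamma_d^-$ are negligible, for some $0\le r\le d$. By (c), the sequences $\gamma_{r+1}^+,\dots,\gamma_d^+$ are then independent.

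Let $\xi=\xi_n+zl$, $h=zl/\alpha$ and $b=2\beta a/\alpha$. By \eqref{first}, the matrix of $M^{-1}R_\xi$ is
\[
N^{bz}A^--N^{-bz}A^++O(N^{-\infty}),\qquad A^\pm_{ik}=\LL_\xi\big(e^{\mp2\beta as}\gamma_i^\pm(h+s)\gamma_k^\pm(h+s)\big).
\]
The entries of $A^\pm$ are $O(N^C)$, and $A^-_{ik}=O(N^{-\infty})$ unless $i,k\le r$. Here and in the rest of this argument, $C$ is independent of $z$. For $\Re z>0$ it follows that
\[
M^{-d}D(\xi)=\pm N^{bz(2r-d)}\Big(\det[A^-_{ik}]_{i,k\le r}\,\det[A^+_{ik}]_{i,k>r}+O(N^{C-2b\Re z})\Big).
\]
Apply Lemma~\ref{l:flag} to each of the two independent families. For almost every $z$, the corresponding functions $e^{\mp\beta as}\gamma_i^\pm(h+s)$ span a space with the basis $e^{\mp\beta as}s^jE_j(s)$. This basis is bounded on the unit disc and has $\mathrm w=1$. The determinant of the change of basis lies between $N^{-C}$ and $N^C$ in modulus. By Lemma~\ref{l:hankel}, both minors above have modulus at least $N^{-C}$.

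Choosing such a $z$ with $\Re z$ large, we get $|D(\xi)|\ge e^{-o(\tau_n)}$, contrary to \eqref{small}. This completes the proof under (i) and (ii).

It remains to exclude $d=1$ when $\kappa$ is merely smooth. Let $\xi_n$ maximize $|\xi|^2|\Delta_1(\xi)|$ on the line $\Re\xi=\tau_n$, and put $N=|\xi_n|$. Fourier inversion gives $|\Delta_1(\xi_n)|\ge cN^{-2}$, and then \eqref{decay} gives $\log N=o(\log G)$. This suffices for \eqref{first} and for \eqref{mom} with $j=0$, and the latter implies Lemma~\ref{l:hankel} for $r=1$. The preceding argument therefore applies. This proves Theorem~\ref{main}, subject to Proposition~\ref{p:flat}.

\section{Eigenfunctions of the inclined planar layer}\label{s:flat}

We now prove Proposition~\ref{p:flat}. A Bargmann transform \cite{Ba} turns the eigenvalue equation into a parabolic one. We then combine logarithmic convexity, in the manner of Agmon and Nirenberg \cite{AN}, with a compactness argument of the three-interval type used by Simon \cite{Si}.

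\subsection{A parabolic equation and global bounds}

Let $W$ lie on the unit sphere of $\EE$, and put $V_k=e^{-\alpha s^2/2}\partial_s^kW=(\partial_s+\alpha s)^kV_0$. Commutation gives
\[
(H_0[0]-\lambda+2\alpha k)V_k=-2\alpha\beta kvV_{k-1}.
\]
Inductively, $V_k\in L^2$ and this identity holds weakly against products of Hermite functions and sines. These span a core, so $V_k$ lies in the operator domain. It follows that $\|V_k\|\le(\beta a+o(1))\|V_{k-1}\|$. Thus $W$ is entire of exponential type at most $\beta a$, with values in $L^2(I)$ and, by its equation, in every $C^j(\bar I)$. The same is true of $\Phi$, where
\begin{equation}\label{gauss}
\Phi(\zeta,v)=\sqrt{\frac\alpha\pi}\int_\R e^{-\alpha y^2}W(\zeta+y,v)\dd y,\qquad
W(\zeta,v)=\sqrt{\frac\alpha\pi}\int_\R e^{-\alpha y^2}\Phi(\zeta+iy,v)\dd y .
\end{equation}
The transform takes multiplication by $s$ to $\zeta+\partial_\zeta/2\alpha$. So \eqref{Weq} with $\xi=0$ becomes
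\begin{equation}\label{par}
\rho\,(\partial_\zeta+\beta v)\Phi=\Phi_{vv}+(\lambda-\alpha)\Phi,\qquad\rho=2\alpha\zeta+\beta v,\qquad\Phi(\zeta,\pm a)=0 .
\end{equation}
We define $\mu(\zeta)=\mu_W(\zeta)=\max_v|\Phi(\zeta,v)|$. The function $\log\mu$ is subharmonic.

For $\zeta=iy$ with $y$ large, \eqref{par} gives
\[
\partial_y\|\Phi\|^2\le-cy^{-1}\|\Phi_v\|^2+Cy^{-2}\|\Phi_v\|\|\Phi\|+Cy^{-1}\|\Phi\|^2 ,
\]
and similarly on the lower half-axis. So $\|\Phi\|$ grows at most polynomially on the imaginary axis. The Phragm\'en--Lindel\"of principle, Cauchy's estimates and \eqref{par} then give
\begin{equation}\label{upper}
\mu(\zeta)\le C(1+|\zeta|)^Ce^{\beta a|\Re\zeta|}.
\end{equation}

For large real $\zeta$ write $\Phi=e^{\beta a\zeta+\alpha(v+a)^2/6}w(\zeta,r)$, where $r=\zeta^{1/3}(v+a)$ runs over $(0,r_1)$ with $r_1=2a\zeta^{1/3}$. The Gaussian factor cancels the leading drift, and
\[
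w_\zeta=-\zeta^{-1/3}\mathcal Aw+e,\qquad\mathcal A=-\partial_r\frac\zeta\rho\partial_r+\beta r,\qquad|e|\le C\zeta^{-1}|w|+C\zeta^{-5/3}|w_r| .
\]
By forward uniqueness and analyticity, $w(\zeta,\cdot)\ne0$. Differentiate the Rayleigh quotient $\mathcal Q=(\mathcal Aw,w)/\|w\|^2$. The moving endpoint contributes $-r_1'(\zeta/\rho)|w_r(r_1)|^2\le0$, and $\partial_\zeta(\zeta/\rho)=O(\zeta^{-2})$ at fixed $r$. Hence
\[
\mathcal Q'\|w\|^2\le-2\zeta^{-1/3}\|(\mathcal A-\mathcal Q)w\|^2+2\|(\mathcal A-\mathcal Q)w\|\|e\|+C\zeta^{-2}\mathcal Q\|w\|^2\le C\zeta^{-5/3}(1+\mathcal Q)\|w\|^2 .
\]
So $\mathcal Q$ is bounded and $(\log\|w\|)'\ge-C\zeta^{-1/3}$. Uniformly in $W$, this gives
\begin{equation}\label{lower}
\mu(\zeta)\ge\exp(\beta a\zeta-C\zeta^{2/3})\qquad\text{for large real }\zeta .
\end{equation}

\subsection{The limiting equation}

Let $-a_j$ be the zeros of the Airy function, and put $c_j=\beta(2\alpha\beta)^{-1/3}a_j>0$.

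\begin{lemma}\label{l:airy}
Let $\mathcal B=e^{i\phi}(-\frac1{2\alpha}e^{-i\theta}\partial_r^2+\beta r)$ with $\cos(\phi-\theta)>0$. Let $w(t,r)$ solve $w_t=-\mathcal Bw$ for all real $t$, with $|w|\le C_2e^{C_2|t|}$.

If $r$ runs over $\R$ and $0<\theta<\pi$, then $w=0$. If $r>0$, $w(t,0)=0$, $|\theta|<\pi$ and $\cos(\phi-\theta/3)>0$, then $w$ is a finite sum $\sum_je^{-z_jt}w_j(r)$, where $z_j=c_je^{i(\phi-\theta/3)}$.
\end{lemma}

\begin{proof}
Let $g\in C_0^\infty$. The decaying solution $Y(z,r)$ of $(\mathcal B-z)Y=g$, with the Dirichlet condition in the second case, is given by variation of constants in terms of Airy functions. It is entire in $z$ in the first case. In the second it has at most simple poles at the $z_j$, finitely many of which lie in the strip $|\Re z|\le C_2+1$. Let $\Pi$ be the monic polynomial with these zeros; in the first case $\Pi=1$.

By the Airy asymptotics, $\Pi Y$ and its first two $r$-derivatives are $O(\exp(C|z|^{3/2}-c|r|^{3/2}))$ in this strip. Shifting the contour shows that
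\[
\int_{i\R}e^{z^2+z(t-t_0)}\Pi(z)Y(z,r)\,\dd z
\]
decays like $e^{-(C_2+1)|t|}$. We may therefore test the equation against it. The result is that $\Pi(-\partial_t)$ annihilates the convolution of $\int wg\,\dd r$ with a Gaussian. This convolution is injective on exponentially bounded functions, and the claim follows.
\end{proof}

\subsection{Local bounds}

By the symmetries $\zeta\mapsto\bar\zeta$ and $(\zeta,v)\mapsto(-\zeta,-v)$, it suffices to work in the first quadrant. Fix $\Lambda>0$ with $\frac23\Lambda\notin\{c_j\}$, and put $\Theta(\zeta)=\Re(\beta a\zeta-\Lambda\zeta^{2/3})$, with the principal branch. We use two kinds of arcs far from the origin:
\begin{itemize}
\item horizontal segments in $0\le\arg\zeta\le3\pi/8$, directed to the right;
\item level curves of $\Theta(\zeta)-\Theta(-\zeta)$ in $\pi/8\le\arg\zeta\le\pi/2$, directed upwards.
\end{itemize}
The latter have direction $i+O(|\zeta|^{-1/3})$, and the imaginary axis is one of them. Parametrize an arc by $|\dot\zeta|=|\zeta|^{1/3}$, with $\zeta(0)=\zeta_0$, and put
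\[
u(t)=\log\mu(\zeta(t))-\Theta(\zeta(t)),\qquad\varrho=|\zeta_0|^{1/3}.
\]
For $v_0\in\bar I$, the function $w(t,r)=e^{\beta v_0(\zeta(t)-\zeta_0)}\Phi(\zeta(t),v_0+r/\varrho)$ satisfies
\begin{equation}\label{resc}
w_t=\frac{\dot\zeta}\varrho\Big(\frac{\varrho^3}\rho\big(w_{rr}+(\lambda-\alpha)\varrho^{-2}w\big)-\beta rw\Big).
\end{equation}
On bounded sets this equation is uniformly parabolic, with uniformly smooth coefficients. The usual energy estimates thus bound every derivative of $w$ at a point by the $L^2$ norm over a unit cylinder preceding it, also at the walls. If $\zeta_0\to\infty$ and $\arg\zeta_0\to\theta$, then \eqref{resc} tends to the equation of Lemma~\ref{l:airy}, with $\phi=0$ or $\phi=\pi/2$.

For each fixed $T$ we have the forward bound
\begin{equation}\label{forward}
u(t)\le u(0)+C_T,\qquad1\le t\le T+1 .
\end{equation}
To see this, apply the energy estimate with weight $e^{-\varrho|v-v_0|}$ to $e^{-\beta a\zeta}\Phi$, and then the local estimate just mentioned. The constants are uniform in $v_0$ because the real part of the potential $\beta(v+a)\dot\zeta$ is bounded below on both kinds of arcs.

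\emph{Compactness.} Consider sequences of functions $W$, arcs and points $\zeta_0\to\infty$, with $\mu(\zeta_0)\ne0$ and $u(t)\le u(0)+C(1+|t|)$ on intervals exhausting $\R$. Let $v_0$ be a point where $\mu(\zeta_0)$ is attained, and divide $w$ by $\mu(\zeta_0)$, so that $|w(0,0)|=1$.

On horizontal arcs, $\varrho(v_0+a)$ stays bounded. Otherwise $w\to0$ for $t<0$, contrary to equicontinuity up to $t=0$. On the other arcs, $\varrho(a-|v_0|)$ stays bounded by the first part of Lemma~\ref{l:airy}. We may therefore move $v_0$ to a wall. A subsequence of $w$ then converges, with all derivatives, to a \emph{nonzero} finite sum $\sum e^{-z_jt}w_j$. At the wall $v=a$ the lemma is applied after reflection, with $(\theta-\pi,-\pi/2)$ in place of $(\theta,\phi)$.

\emph{There are $T,r_0$ such that, for $|\zeta_0|\ge r_0$, the function $u$ cannot attain a finite maximum over $[-T,T]$ at $t=0$.} Otherwise we obtain a limit as above which satisfies
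\[
|w(t,r)|\le\exp\big(-\tfrac23\Lambda t\cos(\phi-\theta/3)\big)\qquad\text{for all real }t .
\]
At the wall $v=a$ this uses that $\Theta(\zeta)-\Theta(-\zeta)$ is constant on the arc. A nonzero sum $\sum e^{-z_jt}w_j$ cannot satisfy this bound, because $\frac23\Lambda\ne c_j$ for all $j$.

Now let $\zeta_0$ be any large point of the first quadrant. Use the horizontal arc through it if $\arg\zeta_0\le\pi/4$, and the other arc otherwise. Follow the arc backwards to the time $t_-$ at which $|\zeta-\zeta_0|=|\zeta_0|/10$. In the right half-plane, the part $t_-/2\le t\le0$ has harmonic measure at least $c$ as seen from the real point $|\zeta_0|$. By \eqref{upper}, \eqref{lower} and the two constants theorem, it contains a point where
\[
u\ge\Lambda\Re\zeta^{2/3}-C_3|\zeta_0|^{2/3},
\]
with $C_3$ independent of $\Lambda$. On the other hand, $u\le\Lambda\Re\zeta^{2/3}+C\log|\zeta_0|$ on the whole arc. Moreover, $\Re\zeta^{2/3}$ increases along the arc, by at least $c|\zeta_0|^{2/3}$ between $t_-+T$ and $t_-/2$.

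Fix $\Lambda$ large. For large $\zeta_0$, the maximum of $u$ over $[t_-,T+1]$ is then not attained in $[t_-,t_-+T]$. By the italicized statement it is attained in $[1,T+1]$. With \eqref{forward}, this proves
\begin{equation}\label{back}
u(t)\le u(0)+C,\qquad t_-\le t\le T+1 .
\end{equation}
In particular $\mu_W(\zeta_0)>0$, so $W\mapsto\mu_W(\zeta_0)$ is a norm.

We first deduce (a)--(d) with $\Phi$ in place of $W$. The local estimates for \eqref{resc} and \eqref{back} give (b).

By (b), $|X\Phi|\le C|\zeta|^{-1/3}\mu$. Hence $\log\mu$ is Lipschitz for $|\zeta|\ge r_0$, and its derivative along the imaginary axis is $O(|\zeta|^{-1/3})$. This gives (a).

If (c) failed for every $K$, $c$ and $r_0$, then \eqref{forward}, \eqref{back} and compactness would produce a nonzero sum $w=\sum e^{-z_jt}w_j$ with $\partial_t^kw_r(0,0)=0$ for all $k$. Each $w_j$ would solve a second-order equation with $w_j(0)=w_j'(0)=0$, and so would vanish. This is a contradiction.

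For (d), take $\zeta_0$ real and $v_0=a$. By \eqref{back}, $|w|\le Ce^{-c\varrho|t|}\mu(\zeta_0)$ for $-1\le t\le0$. So $w/\mu(\zeta_0)$ is $O(\varrho^{-\infty})$ for $-1\le t\le-\varrho^{-1/2}$, while all its derivatives are bounded near the origin. Interpolation and Taylor's formula show that all its derivatives at the origin are $O(\varrho^{-\infty})$.

Finally we return to $W$ by \eqref{gauss}. The part $|y|>|\zeta|/2$ of the integral is $O(e^{-c|\zeta|^2})\mu(\zeta)$. So (a) and (b) for $\Phi$ give (b) for $W$. Next, expand $e^{\pm i\beta ay}X^k\Phi_v(\zeta+iy,\pm a)$ in powers of $y$. The coefficients are constant multiples of $X^{k+j}\Phi_v(\zeta,\pm a)$, and the remainder of order $j$ is $O(|\zeta|^{(1-k-j)/3}e^{C|y|})\mu(\zeta)$. Taking $j$ large gives (d). Taking $j=1$ gives
\[
X^kW_v(\zeta,\pm a)=e^{-\beta^2a^2/4\alpha}X^k\Phi_v(\zeta,\pm a)+O(|\zeta|^{-k/3})\mu(\zeta),
\]
which yields (c). This completes the proof of Proposition~\ref{p:flat} and of Theorem~\ref{main}. \qed

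\end{document}
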